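\documentclass[fp,twocolumn]{jpsj3}
\usepackage{txfonts}
\usepackage{amsmath}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\boldsymbol{\varepsilon}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\qedbox}{\hfill$\Box$\par\medskip}

\title{Maximal entanglement between a photoelectron and an emitted X-ray photon\\
for $p$ and $d$ core levels by control of the incident polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We analytically determine how strongly the spin of a photoelectron can be entangled with the polarization of the X-ray photon emitted by the same ion. Earlier calculations gave tangles of 0.14 for the Ti $3d\rightarrow2p$ process, nearly 0 for Ti $3d\rightarrow3p$, and 0.91 for Ce $4f\rightarrow4d$. We show that each of these becomes exactly 1 for a suitable incident polarization, with the same initial state and the same detector directions. This follows a general theorem for $p$ and $d$ core levels. For a pure initial state and a nondegenerate final state, a mild condition on their Dyson orbital guarantees an exact Bell state for almost all detector directions and all but finitely many binding energies. No symmetry is required, and multiplet, crystal-field and charge-transfer effects may have any strength. The core level therefore affects the yield and the required polarization, but not the maximum tangle. We also treat unpolarized samples. At the singlet satellite, with intermediate-state spin--orbit coupling neglected, a free Ce$^{3+}$ ion has tangle at most $1/6$ in every geometry, whereas an unpolarized $M=\pm3/2$ crystal-field doublet gives a pure state with tangle $1600/1681$.}

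\begin{document}
\maketitle

\section{Introduction}
Entanglement between an electron spin and a photon is well established at optical energies.\cite{HORODECKI,TOGAN}
At X-ray energies, most work has concerned photon pairs from parametric down-conversion.\cite{SHWARTZ,SOFER}
Inner-shell excitation offers another source. An incident photon ejects a core electron, and a second photon is emitted when a valence electron fills the hole.
The coincidence measurement of the two particles is called XEPECS.\cite{STANAKA}
It is called SPR-XEPECS when the electron spin and the photon polarization are also resolved.

Tanaka and Uozumi found a maximally entangled pair in a spherical three-electron $sp$ model.\cite{TU}
Realistic models have given less.
For the $3d\rightarrow2p$ process of $\mathrm{Ti_2O_3}$, Tanaka, Oohata and Uozumi obtained the tangle $T=0.14$ and found that charge transfer and the crystal field reduce it.\cite{TOU1}
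The same authors then compared core levels.\cite{TOU2}
They obtained $T\approx0$ for Ti $3d\rightarrow3p$, which they attributed to the crystal field, and $T=0.91$ for Ce $4f\rightarrow4d$, for which they required the absence of a crystal field and a singlet satellite.
To our knowledge, 0.91 is the largest value reported for a model of a real compound.

These values refer to one linear incident polarization and to one member, $M=-1/2$, of a degenerate ground level.
It has remained open whether they are limits set by the material and the core level, and what survives if the sample is not polarized.

In this paper we answer both questions.
We use the incident polarization as a control parameter, an idea familiar from spin-resolved photoemission.\cite{FANO,ZHU}
For a $p$ or $d$ core level it supplies three complex amplitudes, and three independent two-qubit states can always be superposed into a Bell state.
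The main task is to prove this independence for an interacting many-electron system that cannot be diagonalized by hand.
We reduce it to a condition on a single one-electron orbital (Theorem~\ref{thm:general}).
We then give the required polarization for the three processes above (Theorem~\ref{thm:three}), and finally treat unpolarized samples (Theorems~\ref{thm:unpol} and \ref{thm:doublet}).
Table~\ref{tab} compares the results. All of them are derived analytically.

\begin{table}[htb]
\centering
\caption{Tangle of the electron--photon pair. An asterisk marks the singlet limit of Sect.~\ref{sec:exp}. The first three entries of the last column hold for the full Hamiltonian, under the conditions of Theorem~\ref{thm:three}.}
\begin{tabular}{llcc}
\hline\hline
process & initial state & Refs.~\citen{TOU1,TOU2} & here\\
\hline
Ti $3d\rightarrow2p$ & $M=-1/2$ & 0.14 & 1\\
Ti $3d\rightarrow3p$ & $M=-1/2$ & $\approx0$ & 1\\
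Ce $4f\rightarrow4d$ & $M=-1/2$ & 0.91 & 1\\
Ce $4f\rightarrow4d$ & unpolarized $j=5/2$ & -- & $\le1/6^{*}$\\
Ce $4f\rightarrow4d$ & unpolarized $\pm3/2$ & -- & $0.952^{*}$\\
\hline\hline
\end{tabular}
\label{tab}
\end{table}

\section{Theoretical method}
\subsection{Hamiltonian and transition operators}
We consider a finite cluster with a core shell of orbital angular momentum $l_c=1$ or $2$, a valence shell with $l=l_c+1$, and any number of ligand orbitals.
The core and valence annihilation operators are $c_{m\sigma}$ and $d_{m\sigma}$.
The Hamiltonian is
\begin{align}
H=H'+\zeta_c\Lambda ,
\end{align}
where $\Lambda$ is the one-body operator $\boldsymbol{l}\cdot\boldsymbol{s}$ of the core shell.
The part $H'$ is any Hermitian operator that conserves the total number of electrons and the number of core electrons.
It may contain all Coulomb multiplet terms, the valence spin--orbit interaction, a crystal field of any symmetry, and hybridization.
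The models of Refs.~\citen{TOU1,TOU2} are special cases.

As in those works, we use the dipole approximation and a spin-independent, spherical continuum.
Photoemission with spin $\sigma$ along $\hat{k}$, by light of complex polarization $\ve$, is described by
\begin{align}
P_\sigma(w)=\sum_m w_m c_{m\sigma},\qquad w_m=\braket{\boldsymbol{k}|\ve\cdot\boldsymbol{r}|m}.
\end{align}
We regard $w$ as a linear functional on the core orbitals.
The component of $\ve$ along $\hat k$ empties the orbital with $m=0$ about $\hat k$, with an amplitude $t_\parallel$.
The two transverse components empty the two real orbitals with $|m|=1$, with an amplitude $t_\perp$.
We assume $t_\parallel t_\perp\neq0$.
This holds when only the $l_c+1$ partial wave is kept, as in Ref.~\citen{TOU1}.
For a $p$ core one then has $w_j\propto\sum_i\varepsilon_i(\hat k_i\hat k_j-\delta_{ij}/3)$, so that $t_\parallel=-2t_\perp$.

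The map $\ve\mapsto w$ is thus one-to-one from $\mathbb{C}^3$ onto the space $X(\hat k)$ spanned by the bras with $m=0,\pm1$ about $\hat k$.
Every $\ve\in\mathbb{C}^3$ is physically available: it is transverse to a beam sent perpendicular to both $\mathrm{Re}\,\ve$ and $\mathrm{Im}\,\ve$.

Emission of a photon along $\hat n$ with linear polarization $\boldsymbol{e}\perp\hat n$ is described by
\begin{align}
D(\boldsymbol{e})=\sum_{m,m',\sigma}(R_{\boldsymbol e})_{mm'}\,c^\dag_{m\sigma}d_{m'\sigma},
\end{align}
where $R_{\boldsymbol e}$ is the matrix of $\boldsymbol{e}\cdot\boldsymbol{r}$.
We drop the radial integral and normalize the spherical components as
\begin{align}
\label{eq:cg}
\braket{m|r_q|m'}=(-1)^q\braket{l_c\,m;1\,{-q}|l\,m'}.
\end{align}

\subsection{Initial and final states of cluster system}
The initial state $\ket g$ is a pure eigenstate of $H$, as in Refs.~\citen{TOU1,TOU2}. Mixed initial states are treated in Sect.~\ref{sec:unpol}.
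The emitted photon energy is assumed to select one nondegenerate final state $\ket f$.
Examples are the $4f^0$ state of Ce and the $A_{1g}$ bonding state ``B'' of the $\mathrm{TiO_6}$ cluster.
Both $\ket g$ and $\ket f$ have a filled core, so neither depends on $\zeta_c$.

The two states are connected by the Dyson orbital
\begin{align}
\phi_{m\sigma}=\braket{f|d_{m\sigma}|g}.
\end{align}
We write its two spin components as orbital vectors $\phi_\up$ and $\phi_\dn$.
For an ion with one valence electron, $\phi$ is just the wave function of that electron.
Note that $\phi$ is the same whichever core level is excited.

\subsection{Entanglement evaluation using the pair amplitude}
The second-order amplitude for spin $\sigma$ and polarization $\boldsymbol{e}_\lambda$ is
\begin{align}
\label{eq:psi}
\psi_{\sigma\lambda}=\braket{f|D(\boldsymbol{e}_\lambda)\,(z-H)^{-1}P_\sigma(w)|g},
\end{align}
with $z=E_B+E_g+i\Gamma$. Here $E_B$ is the binding energy and $\Gamma>0$ is the core-hole width.
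We write U, D for spin up and down, and $1,2$ for the polarizations.
Since $\ket f$ is unique, the pair has the density matrix $\ket\psi\bra\psi/Y$, where $Y=\sum|\psi_{\sigma\lambda}|^2$ is the yield for $|\ve|=1$.
Its tangle is\cite{WOOTTERS,CKW}
\begin{align}
T=4\,|\psi_{U1}\psi_{D2}-\psi_{U2}\psi_{D1}|^2/Y^2 .
\end{align}
We call any state with $T=1$ a Bell state.

\subsection{Formulation of the high-energy expansion}
\label{sec:exp}
The amplitude (\ref{eq:psi}) is linear in $w$ and rational in $z$.
To find its behavior at large $|z|$, we use $(z-H)^{-1}=z^{-1}+Hz^{-2}+\cdots$.
Because the core is filled,
\begin{align}
\braket{f|D(\boldsymbol e)\,c_{m\sigma}|g}=-(R_{\boldsymbol e}\phi)_{m\sigma}.
\end{align}
Furthermore, $\Lambda\ket g=0$ and $[\Lambda,c_\xi]=-\sum_{\xi'}(\boldsymbol l\cdot\boldsymbol s)_{\xi\xi'}c_{\xi'}$. Hence
\begin{align}
\label{eq:exp}
\psi_{\sigma\lambda}=&-\frac{w(R_{\boldsymbol e_\lambda}\phi_\sigma)}{z}\notag\\
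&+\frac{\psi'_{\sigma\lambda}+\zeta_c\,w\big((\boldsymbol l\cdot\boldsymbol s\,R_{\boldsymbol e_\lambda}\phi)_\sigma\big)}{z^2}+O(z^{-3}),
\end{align}
where $\psi'$ comes from $H'$ and does not depend on $\zeta_c$.
This is the expansion behind the fast-collision approximation of resonant X-ray scattering.\cite{LUO}
Here it is not used as an approximation.
It only serves to show that certain rational functions of $z$ are not identically zero, so that they have finitely many zeros.

For explicit numbers we use the \emph{singlet limit}.
This is the ionic model with one valence electron, in which the spin--orbit and crystal-field terms are dropped in the core-hole states but kept in $\ket g$.
Then $D^\dag\ket f$ belongs to the only $^1P$ term of the core-hole configuration, and is an eigenstate with some energy $E_P$. Therefore
\begin{align}
\label{eq:singlet}
\psi_{\sigma\lambda}=-\,w(R_{\boldsymbol e_\lambda}\phi_\sigma)/(z-E_P).
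\end{align}
This describes the exchange satellite studied in Ref.~\citen{TOU2}.

\section{Results and discussion}
\subsection{SPR-XEPECS process for a general target}
We introduce two alternative conditions on the Dyson orbital. In both, $\boldsymbol e$ runs over all directions.
\begin{itemize}
\item[(A)] $\phi_\up$ and $\phi_\dn$ are linearly independent, and the core orbitals $R_{\boldsymbol e}\phi_\up$, $R_{\boldsymbol e}\phi_\dn$ span at least three dimensions.
\item[(B)] $\phi=u\otimes\ket\up$ for some quantization axis, and the core orbitals $R_{\boldsymbol e}u$, $l_+R_{\boldsymbol e}u$ span at least three dimensions.
\end{itemize}
They correspond to the valence and core spin--orbit mechanisms identified in Ref.~\citen{TOU2}.
Condition (A) requires only a nonzero amount of spin--orbital entanglement, however small.
It fails only on a proper algebraic subset of the orbitals $\phi$.

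\begin{theorem}
\label{thm:general}
Assume (A), or assume (B) and exclude at most two values of $\zeta_c$.
Then for almost every pair of detector directions $(\hat k,\hat n)$, and for all but finitely many $z$, some incident polarization gives an exact Bell state with $Y>0$.
\end{theorem}

The exceptional $z$ are isolated points of the complex plane.
Thus, for given directions and all but finitely many $\Gamma$, the conclusion holds at \emph{every} binding energy.
The proof uses three lemmas. The first is an elementary and well-known property of two qubits.

\begin{lemma}
\label{lem:bell}
If the linear map $\ve\mapsto\psi$ from $\mathbb C^3$ to $\mathbb C^2\otimes\mathbb C^2$ has rank 3, some $\ve$ gives a Bell state. Its yield is at least the square of the smallest singular value of the map.
\end{lemma}

\noindent\emph{Proof.}
The range is the orthogonal complement of one vector, which has a Schmidt form $s_0\ket{00}+s_1\ket{11}$.
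The Bell states $(\ket{01}+e^{i\alpha}\ket{10})/\sqrt2$ are orthogonal to it, so they lie in the range.
The bound on the yield holds for every unit vector $\ve$.\qedbox

The second lemma deals with the photon direction.

\begin{lemma}
\label{lem:n}
Let $U$ and $V$ be linearly independent linear maps from $\mathbb C^3$ to a vector space, whose ranges together span at least three dimensions.
Then for almost every real $\hat n$, the vectors $U\boldsymbol e$, $V\boldsymbol e$ with $\boldsymbol e\perp\hat n$ span at least three dimensions.
\end{lemma}

\noindent\emph{Proof.}
Compose $U$ and $V$ with a generic linear map into $\mathbb C^3$.
They remain independent, and their ranges together span $\mathbb C^3$.
It therefore suffices to treat $3\times3$ matrices with these properties.

The conclusion fails at $\hat n$ exactly when some $\boldsymbol v\ne0$ has both $U^{\mathsf T}\boldsymbol v$ and $V^{\mathsf T}\boldsymbol v$ in $\mathbb C\hat n$.
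These two vectors cannot both vanish, since the ranges span $\mathbb C^3$. So $\boldsymbol v$ determines $\pm\hat n$ and satisfies
\begin{align}
\label{eq:cross}
U^{\mathsf T}\boldsymbol v\times V^{\mathsf T}\boldsymbol v=0 .
\end{align}

Suppose Eq.~(\ref{eq:cross}) held for all $\boldsymbol v$.
One of the matrices, say $U$, has rank at least 2.
Write $V^{\mathsf T}\boldsymbol v=\mu(\boldsymbol v)U^{\mathsf T}\boldsymbol v$ whenever $U^{\mathsf T}\boldsymbol v\ne0$.
If $U^{\mathsf T}\boldsymbol v$ and $U^{\mathsf T}\boldsymbol v'$ are independent, linearity gives $\mu(\boldsymbol v)=\mu(\boldsymbol v+\boldsymbol v')=\mu(\boldsymbol v')$.
If they are parallel, both can be compared with a third vector.
Hence $\mu$ is constant and $V=\mu U$, a contradiction.

The solutions of Eq.~(\ref{eq:cross}) therefore form an algebraic set of dimension at most one in the complex projective plane.
The directions that they determine lie on an algebraic curve, whose real points have measure zero.\qedbox

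The third lemma deals with the photoelectron direction.

\begin{lemma}
\label{lem:k}
Let $W$ be a space of core orbitals with $\dim W\ge3$.
For almost every $\hat k$, no nonzero $w\in X(\hat k)$ vanishes on $W$.
\end{lemma}

\noindent\emph{Proof.}
For a $p$ core, $W$ is the whole shell and there is nothing to prove.
For a $d$ core, the functionals vanishing on $W$ lie in a two-dimensional space with a basis $\nu_1,\nu_2$.
It suffices to show that
\begin{align}
\label{eq:wedge}
\nu_1\wedge\nu_2\wedge\mathcal R\big(\bra{1}\wedge\bra{0}\wedge\bra{-1}\big)\ne0
\end{align}
for almost every rotation $\mathcal R$.

The third exterior power of the $d$ shell is equivalent to the second, which consists of $L=1$ and $L=3$, each once.
Under this equivalence the vector in parentheses corresponds to $\bra{2}\wedge\bra{-2}$.
It has components in both parts, because $\braket{2\,2;2\,{-2}|L\,0}$ equals $\sqrt{2/5}$ for $L=1$ and $\sqrt{1/10}$ for $L=3$.
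Its rotations therefore span the whole exterior power.
So the left side of Eq.~(\ref{eq:wedge}) is an analytic function of $\mathcal R$ that is not identically zero.\qedbox

\noindent\emph{Proof of Theorem~\ref{thm:general}.}
Represent $w\mapsto\psi$, for $w\in X(\hat k)$, by a $4\times3$ matrix $\mathcal M(z)$.
By Lemma~\ref{lem:bell}, it suffices to find a $3\times3$ minor of $\mathcal M(z)$ that is not identically zero in $z$.

Under (A), put $U\boldsymbol e=R_{\boldsymbol e}\phi_\up$ and $V\boldsymbol e=R_{\boldsymbol e}\phi_\dn$.
The map $u\mapsto(\boldsymbol e\mapsto R_{\boldsymbol e}u)$ is nonzero and commutes with rotations, so it is injective by Schur's lemma.
Hence $U$ and $V$ are independent.
By Lemmas~\ref{lem:n} and \ref{lem:k}, the map
\begin{align}
\label{eq:UV}
w\mapsto\big(w(U\boldsymbol e_1),\,w(U\boldsymbol e_2),\,w(V\boldsymbol e_1),\,w(V\boldsymbol e_2)\big)
\end{align}
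has rank 3 on $X(\hat k)$ for almost all $(\hat k,\hat n)$.
By Eq.~(\ref{eq:exp}), this map is the limit of $-z\mathcal M(z)$ as $z\rightarrow\infty$. This proves the claim.

Under (B), put $U\boldsymbol e=R_{\boldsymbol e}u$ and $V=l_+U$.
If $V=\mu U$, then $\mu=0$ because $l_+$ is nilpotent.
The range of $U$ then lies in the one-dimensional kernel of $l_+$, contrary to (B).
So the lemmas apply again, and we fix one pair $(\hat k,\hat n)$ at which the map (\ref{eq:UV}) has a nonzero $3\times3$ minor.

Multiply the spin-up rows of $\mathcal M(z)$ by $-z$ and the spin-down rows by $2z^2$.
By Eq.~(\ref{eq:exp}), they converge to
\begin{align}
w(U\boldsymbol e_\lambda)\quad\text{and}\quad 2\psi'_{\dn\lambda}+\zeta_c\,w(V\boldsymbol e_\lambda).
\end{align}
The chosen minor of this limiting matrix is a polynomial in $\zeta_c$ of degree at most two.
Its leading coefficient is the nonzero minor of the map (\ref{eq:UV}), so it has at most two roots.
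For any other $\zeta_c$, the limiting matrix has rank 3 at the chosen directions.
By analyticity in the directions, it has rank 3 at almost all of them.\qedbox

Some condition on $\phi$ is needed.
In a spherical one-electron ion with $\phi=\ket{m=l}\ket\up$, conservation of $M$ allows only spin-up photoelectrons, and $T=0$ in every geometry.

The Bell state is stable against small imperfections.
Suppose that finite energy windows, apertures and polarization errors change $\psi$ by a relative amount at most $\delta<1$.
Suppose also that a fraction $\kappa$ of the counts comes from other initial or final states.
The fidelity with the Bell state is then $F\ge(1-\kappa)(1-\delta^2)$.
The standard inequality $\sqrt T\ge2F-1$\cite{BDSW,WOOTTERS} gives
\begin{align}
\label{eq:robust}
T\ge1-4(\delta^2+\kappa).
\end{align}

\subsection{$3d\rightarrow3p$ and $3d\rightarrow2p$ SPR-XEPECS process for $Ti_2O_3$-type system}
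Theorem~\ref{thm:general} concerns almost all directions, so the particular directions of Refs.~\citen{TOU1,TOU2} need a separate argument.
They are $\hat k=(0,1,0)$ and $\hat n=(1,1,0)/\sqrt2$.
More generally, we take any $\hat n$ in the $xy$ plane, with
\begin{align}
\boldsymbol e_1=(\cos\beta,\sin\beta,0),\qquad \boldsymbol e_2=(0,0,1).
\end{align}
The earlier geometry has $\beta=135^\circ$ and $\ve=(0,1,0)$.
We keep the detectors fixed and send the beam along $z$, so that $\ve$ can be any complex vector in the $xy$ plane.

\begin{theorem}
\label{thm:three}
Take the initial state $M=-1/2$ and the geometry above.
For all but finitely many $z$, and for every phase $\alpha$, some $\ve$ in the $xy$ plane gives
\begin{itemize}
\item[(i)] $(\ket{U2}+e^{i\alpha}\ket{D1})/\sqrt2$ for the octahedral Ti system, with either the $2p$ or the $3p$ core, provided $\phi_{-1\up}\phi_{0\dn}\ne0$;
\item[(ii)] $(\ket{D2}+e^{i\alpha}\ket{U1})/\sqrt2$ for the full-multiplet Ce$^{3+}$ ion.
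\end{itemize}
The proviso in (i) always holds for the Ti$^{3+}$ ion with $\zeta_{3d}\neq0$. It holds for the $\mathrm{TiO_6}$ cluster states that continue the ionic ones, except at isolated values of the hybridization.
\end{theorem}

We prove (i) here and (ii) in the next subsection.
Let $S_{\sigma m}(z)$ be the amplitude (\ref{eq:psi}) with $P_\sigma$ replaced by $c_{m\sigma}$ and $\boldsymbol e\cdot\boldsymbol r$ replaced by $r_q$.
Symmetry under the fourfold rotation about $z$ requires
\begin{align}
\label{eq:sel}
q\equiv m+\sigma-M\pmod 4,
\end{align}
with $\sigma=\pm1/2$. Thus $q$ is fixed by $\sigma$ and $m$.
Reflection in the $xy$ plane gives $w_m=0$ when $l_c+m$ is odd. Also,
\begin{align}
\boldsymbol e_1\cdot\boldsymbol r=\frac{e^{i\beta}r_{-1}-e^{-i\beta}r_{1}}{\sqrt2},\qquad \boldsymbol e_2\cdot\boldsymbol r=r_0 .
\end{align}
For $M=-1/2$, the allowed triples $(\sigma,m,q)$ are $(\up,-1,0)$, $(\dn,-1,-1)$ and $(\dn,1,1)$.
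Hence $\psi_{U1}=\psi_{D2}=0$ and
\begin{align}
\label{eq:tri}
\psi_{U2}=a\,w_{-1},\qquad \psi_{D1}=b\,w_{-1}+b'\,w_1,
\end{align}
where
\begin{align}
a=S_{\up,-1},\quad b=\frac{e^{i\beta}S_{\dn,-1}}{\sqrt2},\quad b'=-\frac{e^{-i\beta}S_{\dn,1}}{\sqrt2}.
\end{align}
The numbers $w_{\pm1}$ can be chosen freely through $\ve$.
If $ab'\ne0$, the Bell state is obtained for
\begin{align}
\label{eq:recipe}
\frac{w_1}{w_{-1}}=\frac{e^{i\alpha}a-b}{b'} .
\end{align}

By Eq.~(\ref{eq:exp}), $zS_{\up,-1}$ and $zS_{\dn,1}$ tend to $-\braket{-1|r_0|{-1}}\phi_{-1\up}$ and $-\braket{1|r_1|0}\phi_{0\dn}$, respectively.
The dipole elements are nonzero by Eq.~(\ref{eq:cg}).
So under the proviso, $ab'$ has only finitely many zeros.

It remains to check the proviso.
For the ion, the $M=-1/2$ subspace is spanned by $d_{-1\up}$ and $d_{0\dn}$.
These states are coupled by $\sqrt6\,\zeta_{3d}/2\ne0$, so both components of the ground state are nonzero for every $10Dq$.
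For the cluster, scale the hybridization by a real parameter.
Eigenvectors of a Hermitian matrix that depends linearly on a real parameter can be chosen analytic in it.\cite{KATO}
Thus $\phi_{-1\up}\phi_{0\dn}$ is analytic along the branches that start from the ionic states.
It is nonzero at zero hybridization, so its zeros are isolated. This proves (i).\qedbox

The argument is the same for $2p$ and $3p$.
Equation~(\ref{eq:tri}) also explains why no entanglement was found for $3p$.
There the spin--orbit effects are weak, so $|b|,|b'|\ll|a|$.
Linear light along $y$ has $|w_1|=|w_{-1}|$, and the pair is almost $\ket{U2}$.
But the $m=1$ hole contributes to $\ket{D1}$ only.
Light that ejects mainly this orbital restores the balance between the two components.

For this initial state the balance costs intensity.
Put $t=\min(|t_\parallel|,|t_\perp|)$, and choose $\alpha$ so as to minimize $|e^{i\alpha}a-b|$ in Eq.~(\ref{eq:recipe}).
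Since $|w|\ge t|\ve|$,
\begin{align}
Y\ge\frac{2t^2|ab'|^2}{|b'|^2+(|a|-|b|)^2}.
\end{align}
For $3p$ this is about $2t^2|b'|^2$.
A small yield is unavoidable, because half of the counts of a Bell state must be spin-down.
For the same reason, a small $\kappa$ in Eq.~(\ref{eq:robust}) then demands a very well polarized sample.

This cost disappears for another member of the same ground quartet.
For $10Dq\gg\zeta_{3d}$, diagonalizing $\boldsymbol l\cdot\boldsymbol s$ in the $t_{2g}$ orbitals gives the $M=3/2$ member
\begin{align}
\phi=\frac{1}{\sqrt3}\big(d_{2\dn}-d_{-2\dn}-d_{1\up}\big).
\end{align}
Take linear light, so that $w=|w|(\cos\gamma,\sin\gamma,0)$ in Cartesian components, up to a phase.
In the singlet limit, $\psi_{U1}=\psi_{D2}=0$ and, in units of $|z-E_P|^{-2}$,
\begin{align}
|\psi_{U2}|^2=\frac{|w|^2}{12},\qquad |\psi_{D1}|^2=\frac{|w|^2}{3}\sin^2(\gamma+\beta).
\end{align}
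The earlier geometry, $\gamma=90^\circ$ and $\beta=135^\circ$, already gives $T=8/9$.

The choice $\gamma=75^\circ$ gives $T=1$.
For $t_\parallel=-2t_\perp$, it corresponds to $\ve\propto(-2\cos75^\circ,\sin75^\circ,0)$ and $|w|^2=4|t_\parallel|^2/(10-3\sqrt3)$.
The yield is $|w|^2/6$.
In the same units, the unentangled pairs from $d_{-1\up}$ in the earlier geometry have the yield $|t_\parallel|^2/4$.
The ratio of the two is $8/(30-9\sqrt3)\approx0.56$.
Thus the $3p$ satellite can emit Bell pairs at a comparable rate even when the crystal field dominates the ground state.

\subsection{$4f\rightarrow4d$ SPR-XEPECS process for $CeF_3$-type system}
For the free ion, the selection rule (\ref{eq:sel}) is an equality, and
\begin{align}
\phi=\big(\sqrt3\,f_{0\dn}-2f_{-1\up}\big)/\sqrt7 .
\end{align}
Only even $m$ is excited.
The allowed triples $(\sigma,m,q)$ are $(\dn,0,0)$, $(\up,0,1)$ and $(\up,-2,-1)$.
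Hence $\psi_{U2}=\psi_{D1}=0$ and
\begin{align}
\label{eq:ce}
\psi_{D2}&=S_{\dn,0}\,w_0,\notag\\
\psi_{U1}&=\big(e^{i\beta}S_{\up,-2}\,w_{-2}-e^{-i\beta}S_{\up,0}\,w_0\big)/\sqrt2 .
\end{align}
Light along $y$ empties the $3y^2-r^2$ orbital, which has $w_0\ne0$.
Light along $x$ empties the $xy$ orbital, which has $w_0=0$ and $w_{-2}\ne0$.
So $w_0$ and $w_{-2}$ can be chosen freely.
The Bell state is obtained for
\begin{align}
\frac{w_{-2}}{w_0}=\frac{\sqrt2\,e^{i\alpha}S_{\dn,0}+e^{-i\beta}S_{\up,0}}{e^{i\beta}S_{\up,-2}},
\end{align}
provided $S_{\dn,0}S_{\up,-2}\ne0$.
By Eq.~(\ref{eq:exp}), $zS_{\dn,0}\rightarrow-3/\sqrt{35}$ and $zS_{\up,-2}\rightarrow-2/\sqrt{105}$.
The product therefore has only finitely many zeros, which proves (ii).\qedbox

The singlet satellite played no role in this proof.
Bell states are also obtained on the main peak of the $4d$ spectrum, and with the $3d$ core.

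As a check, we evaluate Eq.~(\ref{eq:ce}) in the singlet limit for the earlier polarization $\ve=(0,1,0)$.
Then $(w_0,w_{-2})\propto(1/2,\sqrt{3/8})$.
The dipole elements are $\braket{0|r_0|0}=\sqrt{3/5}$, $\braket{0|r_1|{-1}}=-\sqrt{2/5}$ and $\braket{-2|r_{-1}|{-1}}=-\sqrt{1/15}$. They give
\begin{align}
\ket\psi\propto(\cos\beta-3i\sin\beta)\ket{U1}-3\ket{D2}.
\end{align}
At $\beta=135^\circ$ this state has $T=45/49=0.918$ and Bell fidelity $0.979$, and the phase of $\ket{D2}$ relative to $\ket{U1}$ is $2\pi-\arctan3=5.03$.
The full-multiplet values of Ref.~\citen{TOU2} are $0.91$, $0.98$ and $4.98$.
The shortfall from $T=1$ found there is thus mainly the imbalance $5:9$ of the two components.

\subsection{SPR-XEPECS process for unpolarized samples}
\label{sec:unpol}
In a paramagnet, the degenerate ground states are equally populated.
In the singlet limit, Eq.~(\ref{eq:singlet}) has the form $\psi_{\sigma\lambda}=(K\phi_\sigma)_\lambda$, where the $2\times(2l+1)$ matrix $K$ depends on the geometry but not on spin.
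A mixed initial state $\rho_g$ therefore gives
\begin{align}
\rho\propto(K\otimes1)\,\rho_g\,(K^\dag\otimes1).
\end{align}

\begin{theorem}
\label{thm:unpol}
In the singlet limit the following statements hold.
\begin{itemize}
\item[(i)] In the geometry of Ref.~\citen{TOU2}, every time-reversal-invariant $\rho_g$ gives $T=0$.
\item[(ii)] The unpolarized $t_{2g}$ ground quartet of Ti$^{3+}$ gives $T=0$ in every geometry.
\item[(iii)] An unpolarized $j=l-1/2$ level gives $T\le1/(2l)$ in every geometry. For Ce$^{3+}$, $T\le1/6$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.}
(i) In a basis of real orbitals, time-reversal invariance means $\rho_g=B_0\otimes1+\sum_j iB_j\otimes\sigma_j$, with $B_0$ real symmetric and the $B_j$ real antisymmetric.
For $\ve\parallel\hat k$, the matrix $K$ is real up to an overall factor.
Each $KB_jK^{\mathsf T}$ is then a multiple of the same antisymmetric $2\times2$ matrix, so
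\begin{align}
\rho=B\otimes1+\tau_y\otimes\boldsymbol b\cdot\boldsymbol\sigma ,
\end{align}
where $\tau_y$ is a Pauli matrix of the photon and $\boldsymbol b$ is real.
This state is block diagonal in the spin along $\boldsymbol b$, and hence separable.

(ii) The quartet has effective angular momenta $l_{\rm eff}=1$ and $j_{\rm eff}=l_{\rm eff}+1/2$.
Its projector is proportional to the rotational average of the product state $\ket{m_{\rm eff}=1}\ket\up$.
So $\rho_g$ is separable, and $K$ preserves separability.

(iii) Take $2l$ spins $1/2$ in their symmetric subspace, of total spin $l$, and couple them with the orbital to total angular momentum zero.
The reduced state of the orbital and any one spin is rotationally invariant.
It has
\begin{align}
\braket{\boldsymbol l\cdot\boldsymbol s}=-\frac{l(l+1)}{2l}=-\frac{l+1}{2},
\end{align}
which is the lowest eigenvalue of $\boldsymbol l\cdot\boldsymbol s$ and belongs to $j=l-1/2$.
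This reduced state is therefore $\rho_g$.

Apply $K$ to the orbital and normalize.
We obtain a pure state of $2l+1$ qubits in which the photon shares the state $\rho$ with each of the $2l$ spins.
The monogamy inequality\cite{CKW,OV} states that the tangles of one qubit with each of the others sum to at most 1.
Hence $2lT\le1$.\qedbox

The entanglement of the rotationally invariant states $\rho_g$ themselves is known.\cite{SCHLIEMANN,MANNE}
Statement (iii) bounds what any spin-independent detection scheme can extract from them.
We do not claim that a physical geometry attains the bound.

The value 0.91 thus relies on selecting one magnetic sublevel.
Without that selection, a free ion falls far short of it.
A crystal field, however, allows the light itself to make the selection.

\begin{theorem}
\label{thm:doublet}
Let Ce$^{3+}$ have a sixfold axis $z$ and an unpolarized ground doublet $M=\pm3/2$.
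Let the circularly polarized beam and the photoelectron travel along this axis, and detect the photon in the $xy$ plane.
Then the pair is in a pure state, for all values of the multiplet, spin--orbit and crystal-field parameters.
In the singlet limit with $j=5/2$, its tangle is $1600/1681\approx0.952$.
\end{theorem}

\noindent\emph{Proof.}
Choose the helicity for which only $w_1\ne0$; the other is analogous.
The rule (\ref{eq:sel}) now holds modulo 6.
For $M=-3/2$ it requires $q\equiv2$ or $3$, which is impossible for a dipole transition.
All pairs therefore come from $M=3/2$, and
\begin{align}
\ket\psi\propto S_{\up,1}\ket{U2}+\frac{e^{i\beta}}{\sqrt2}S_{\dn,1}\ket{D1}.
\end{align}
For $j=5/2$ we have $\phi=\sqrt{5/7}\,f_{2\dn}-\sqrt{2/7}\,f_{1\up}$.
With $\braket{1|r_0|1}=\sqrt{8/15}$ and $\braket{1|r_{-1}|2}=-\sqrt{2/3}$, the two weights are $16/105$ and $25/105$.
Thus $T=4\cdot16\cdot25/41^2$.\qedbox

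Since the state is pure, local filtering\cite{BBPS} makes it maximally entangled.
In the singlet limit, attenuating the intensity of polarization 1 by the factor $16/25$ leaves a Bell state and keeps $32/41$ of the pairs.

\section{Conclusion}
We have shown that SPR-XEPECS from a $p$ or $d$ core level produces exact Bell states when the incident polarization is chosen properly.
For a pure initial state and a resolved nondegenerate final state, a condition on the Dyson orbital alone is sufficient.
Both the valence and the core spin--orbit mechanisms reach $T=1$.
In particular, the tangles $0.14$, $0$ and $0.91$ of the Ti $2p$, Ti $3p$ and Ce $4d$ processes all become 1 at the original detector directions.
The core level, the crystal field and charge transfer determine the yield and the required polarization, rather than the maximum entanglement.

The more serious obstacle is degeneracy of the initial state.
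In the singlet limit, an unpolarized free Ce$^{3+}$ ion is restricted to $T\le1/6$.
A sixfold crystal field with a $\pm3/2$ ground doublet removes this restriction and gives $T=0.952$ without polarizing the sample.

We have not evaluated the amplitudes $S_{\sigma m}$ numerically for the $\mathrm{TiO_6}$ cluster.
Such a calculation would give the required polarization through Eq.~(\ref{eq:recipe}), and would show whether a particular parameter set is one of the isolated exceptions.
The best tangle for an unpolarized sample with strong core spin--orbit coupling also remains to be determined.

\end{document}
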